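# A back-and-forth proof of the square-root bound for group isomorphism

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rosenbaum proved that isomorphism of solvable groups of order $n$ can be decided in deterministic time $n^{(1/2)\log_p n+O(\log n/\log\log n)}$, where $p$ is the least prime dividing $n$. We give a half-page proof that covers all groups and has error term $O(1)$. The two groups take turns choosing generators, so each has to guess only half of them. The only group theory used is Lagrange's theorem. Separately, we prove Rosenbaum's companion theorem on canonical forms, for all groups and in polynomial space, from Sylow's theorems and Gaussian elimination.

## 1. Results and previous work

Throughout, the input groups have order $n\ge 2$ and are given by multiplication tables. The least prime dividing $n$ is $p$, and all algorithms are deterministic.

The main theorem of [1] states that isomorphism of solvable groups is decidable in time $n^{(1/2)\log_p n+O(\log n/\log\log n)}$. It is contained in the following statement, whose entire proof is Section 2.

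**Theorem 1.** *Isomorphism of arbitrary groups is decidable in time $n^{(1/2)\log_p n+O(1)}$.*

The paper [1] also computes canonical forms of solvable groups. A *canonical form* of $G$ is a multiplication table on $\{1,\dots,n\}$ that is isomorphic to $G$ and depends only on the isomorphism type of $G$. Section 3, which is not needed for Theorem 1, recovers and extends this result.

**Theorem 2.** *A canonical form of an arbitrary group is computable in time $n^{(1/2)\log_p n+O(\log n/\log\log n)}$ and polynomial space.*

### Previous work

- Generator enumeration, attributed to Tarjan [6], takes time $n^{\log_p n+O(1)}$.
- The proof in [1] builds on Rosenbaum and Wagner [3]. It uses Hall's Sylow bases, composition series, a gadget reduction to graphs, and canonization of graphs of small degree.
- Luks [4] proved Theorem 1 by testing isomorphism of composition series in polynomial time. He uses set stabilizers in solvable permutation groups and, for nonsolvable inputs, the classification of finite simple groups. He also announced a canonical-form version. Babai found a related argument using wreath products; see [5, §2.2].
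- Rosenbaum [2, §3] had already proved Theorem 1 by *bidirectional collision detection*. This is the simplest earlier proof I know.
- Faster algorithms exist. The coefficient $1/2$ can be lowered to $1/4$ ([2], [5, §2.2]). In 2026 Qiao and Zhang obtained a polynomial-time isomorphism test, which I cite as reported in [7].

None of these results is used below.

### What is new

The contribution is in the proofs. The bound in Theorem 1 and the idea of looking for a collision between two families of tables are due to Rosenbaum [2].

His proof cuts the tree of generating sequences at depth $\frac12\log_p n$. One group enumerates all first halves and completes each arbitrarily. The other fixes a first half and enumerates its completions. We replace the cut by alternation, with these effects:

1. There is no depth parameter. The algorithm never computes $p$, and its correctness needs no bound on the number of generators.
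2. There is no preliminary case for groups with few generators, which [2] handles by a separate algorithm.
3. A single procedure and a single count serve both groups. There is no completion phase.

The procedure also numbers the elements as it runs, so it needs no separate lemma converting generating sequences into comparable tables. The argument of [2] is already short, so the gain over it is much smaller than the gain over [1] or [4].

Alternation is borrowed from the classical back-and-forth method of logic. The same count appears in the analysis of alpha-beta pruning [8].

These collision arguments use superpolynomial space and give no canonical form. The new step in Theorem 2 is to treat *every Sylow subgroup except the largest* by brute force. The remaining ambiguity is a group of prime-power order, which linear algebra handles. This removes solvability, Hall's theorems, the gadgets and graph canonization from the proof in [1].

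## 2. Proof of Theorem 1

A *listing* $x_1,\dots,x_n$ of a group is built as follows. Start with $x_1=1$, and repeat until every element is listed:

- If some product $x_ix_j$ of listed elements is unlisted, append the one with $(i,j)$ lexicographically least.
- Otherwise, *pick* any unlisted element and append it.

The *table* of the listing is $\{(i,j,k):x_ix_j=x_k\}$. A pick is *lazy* if it takes the unlisted element that comes first in the input.

> **Algorithm.** Compute the tables of all listings of $G$ whose odd-numbered picks are lazy, and of all listings of $H$ whose even-numbered picks are lazy. Sort the tables, and accept if and only if some table occurs in both families.

**Correctness.** If listings $(x_i)$ of $G$ and $(y_i)$ of $H$ have the same table, then $x_i\mapsto y_i$ is an isomorphism.

Conversely, suppose $G\cong H$. Identify them by an isomorphism, so that we have one group with two input orders. Build a listing whose odd-numbered picks are lazy for the input order of $G$ and whose even-numbered picks are lazy for that of $H$. Its table occurs in both families.

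**Time.** Just before a pick, the listed elements are closed under multiplication, so they form a subgroup. By the next pick, or the end of the listing, this subgroup has grown by a factor of at least $p$, by Lagrange's theorem. Hence there are at most $\log_p n$ picks.

In either family every other pick is forced. So at most $(1+\log_p n)/2$ picks are free, and the family has at most $n^{(1+\log_p n)/2}$ members. Backtracking produces each member in polynomial time, and merge sort costs a further polynomial factor. ∎

## 3. Proof of Theorem 2

### 3.1. Orbits of groups of prime-power order

Let $q$ be a prime. A *$q$-sequence* for a group $A$ is a generating sequence $a_1,\dots,a_r$ with $|\langle a_1,\dots,a_j\rangle|=q^j$ for every $j$. The method of the next lemma is known (Luks [9], Schwingel [10]). We include a full proof.

**Lemma 3.** *Fix a $q$-sequence for a permutation group $W$ on a finite set $X$. Given this sequence and $S\subseteq X$, one can compute a set $\operatorname{Can}(S)$ that lies in the $W$-orbit of $S$ and depends only on that orbit. The time is polynomial in $|X|$ and $q$.*

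*Proof.* Identify subsets with their characteristic vectors in $V=\mathbb F_q^X$. A $q$-group acting linearly on a nonzero finite $\mathbb F_q$-space fixes a nonzero vector, because the number of fixed vectors is divisible by $q$. Find such a vector in $V$ by solving linear equations, make it the last basis vector, and recurse on the quotient. This gives coordinates on $V$, independent of $S$, in which

$$(wv)_i-v_i\ \text{ depends only on } w \text{ and } v_1,\dots,v_{i-1}. \tag{1}$$

We move the given vector $v$ to the lexicographically least vector of its orbit, one coordinate at a time. Before step $i$, the first $i-1$ coordinates of $v$ are correct. We also hold a $q$-sequence $a_1,\dots,a_r$ for the subgroup $A\le W$ of all elements that leave these coordinates of $v$ unchanged.

By (1), $\psi(a)=(av)_i-v_i$ is a homomorphism $A\to\mathbb F_q$. If it vanishes on every $a_j$, then $v_i$ is already correct and $A$ stays the same.

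Otherwise, let $j$ be least with $\psi(a_j)\ne0$. Apply a power of $a_j$ to $v$ to make $v_i=0$. By (1) this changes neither $A$ nor $\psi$, so the group for the next step is $\ker\psi$. Delete $a_j$, and multiply each later $a_k$ by a power of $a_j$ so that it lies in $\ker\psi$.

The result is a $q$-sequence for $\ker\psi$. Indeed, for $k\ge j$ the group $B_k=\langle a_1,\dots,a_k\rangle\cap\ker\psi$ has order $q^{k-1}$. Thus $B_j=\langle a_1,\dots,a_{j-1}\rangle$, and for $k>j$ the modified $a_k$ lies in $B_k\setminus B_{k-1}$. ∎

We apply the lemma to the following group. For distinct $e,f\in\mathbb F_q^d$, put $\delta(e,f)=(i,f_i-e_i)$, where $i$ is the first position in which they differ. Let $W$ be the group of permutations of $\mathbb F_q^d$ that preserve $\delta$.

A map $w$ preserves $\delta$ if and only if $w(f)_i-w(e)_i=f_i-e_i$ whenever $e$ and $f$ agree before position $i$. So $W$ consists of the maps

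$$w(e)_i=e_i+c(e_1,\dots,e_{i-1})\qquad(1\le i\le d), \tag{2}$$

where $c$ is an arbitrary $\mathbb F_q$-valued function on words of length less than $d$.

For such a word $u$, let $a_u$ add $1$ to coordinate $|u|+1$ of every vector that begins with $u$. The map (2) is the product of the $a_u^{c(u)}$, with longer words acting first.

Order the words by decreasing length, breaking ties lexicographically. For any $j$, the words after the first $j$ form a set closed under prefixes. Hence $c$ vanishes on this set exactly when, for each $u$ in it, $w$ preserves the first $|u|+1$ coordinates of all vectors beginning with $u$. These maps form a subgroup of order $q^j$, generated by the first $j$ of the $a_u$. So the $a_u$ form a $q$-sequence for $W$.

### 3.2. Frames

Write $n=n_1\cdots n_s$, where the $n_k=q_k^{d_k}$ are powers of distinct primes and $n_1$ is the largest of these powers. Put $q=q_1$ and $d=d_1$. Since $s!\le n$, we have $s=O(\log n/\log\log n)$.

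A *frame* of $G$ consists of:

- **(a)** a Sylow $q$-subgroup $P$, a chain $P=P_1>\dots>P_{d+1}=1$, and surjective homomorphisms $\chi_i:P_i\to\mathbb F_q$ with kernels $P_{i+1}$;
- **(b)** for each $k\ge2$, a $d_k$-tuple that generates a Sylow $q_k$-subgroup.

Frames exist, because a nontrivial $q$-group has a quotient of order $q$, and a group of order $q_k^{d_k}$ is generated by $d_k$ elements. An isomorphism $G\to H$ maps the frames of $G$ bijectively to those of $H$.

**Lemma 4.** *The frames of $G$ can be enumerated in time $n^{(1/2)\log_p n+s+O(1)}$ and polynomial space.*

*Proof.* For each prime, find one Sylow subgroup by adjoining elements for as long as the generated subgroup can be enlarged with its order remaining a power of that prime. All Sylow subgroups for that prime are among its at most $n$ conjugates.

The group $P_i$ has a generating set of size at most $d+1-i$, found greedily. This leaves at most $q^{d+1-i}$ candidates for $\chi_i$, each testable in polynomial time. (This is a form of Babai's count of composition series; see [3].) Backtracking therefore examines at most

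$$n^s\cdot n_1^{(d+1)/2}\prod_{k\ge2}n_k^{d_k}$$

candidate frames.

Put $m_k=\log_p n_k$ and $m=\sum_k m_k=\log_p n$. Since $d_k\le m_k\le m_1$,

$$\log_p\Big(n_1^{d/2}\prod_{k\ge2}n_k^{d_k}\Big)\le\tfrac12m_1^2+m_1(m-m_1)\le\tfrac12m^2 .$$

So there are at most $n^{m/2+s+1/2}$ candidates. ∎

### 3.3. A frame determines a table up to $W$

Fix a frame. The tuples in (b) generate a subgroup $Q$ whose order is divisible by $n/n_1$. The number $|PQ|=|P||Q|/|P\cap Q|$ is divisible by both $|P|$ and $|Q|$, hence by $n$. Thus $G=PQ$.

List $Q$ as in Section 2, letting each pick take the first unlisted entry of the tuples in (b). Keep only the first listed element of each right coset of $P$. This gives an ordered transversal $t_1,\dots,t_{n/n_1}$ of $P$ in $G$. It depends only on the frame and the group operation.

Next choose any $g_i\in P_i$ with $\chi_i(g_i)=1$. Reading exponents in $\{0,\dots,q-1\}$, put

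$$\gamma(e)=g_1^{e_1}\cdots g_d^{e_d}\qquad(e\in\mathbb F_q^d).$$

If $\delta(e,f)=(i,b)$, then

$$\gamma(e)^{-1}\gamma(f)\in P_{i+1}\,g_i^{\,f_i-e_i}\,P_{i+1}.$$

This element therefore lies in $P_i\setminus P_{i+1}$ and has $\chi_i$-value $b$. It follows that $\gamma$ is a bijection onto $P$, and that $\delta(e,f)$ is determined by $\gamma(e)$, $\gamma(f)$ and the frame. So if another choice of the $g_i$ gives $\gamma'$, then $\gamma^{-1}\circ\gamma'$ preserves $\delta$ and lies in $W$. (This is a case of Babai's wreath-product observation [5, §2.2].)

Let $\Omega=\mathbb F_q^d\times\{1,\dots,n/n_1\}$, and define the bijection $\lambda:\Omega\to G$ by $\lambda(e,j)=\gamma(e)t_j$. It yields the multiplication table

$$T=\{(x,y,z)\in\Omega^3:\lambda(x)\lambda(y)=\lambda(z)\}.$$

Let $W$ act on $\Omega$ through the first factor, and diagonally on $X=\Omega^3$. Changing the $g_i$ replaces $\lambda$ by $\lambda\circ w$ and $T$ by $w^{-1}T$, for some $w\in W$. Hence $\operatorname{Can}(T)$ depends only on the frame.

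### 3.4. The canonical form

> **Algorithm.** Run through the frames of $G$, compute $\operatorname{Can}(T)$ for each, and output the lexicographically least result.

Each $\operatorname{Can}(T)$ is a relabelling of $T$, so the output is a table isomorphic to $G$. We identify $\Omega$ with $\{1,\dots,n\}$ in lexicographic order.

The set $\Omega$, the group $W$ and its $q$-sequence depend only on $n$. An isomorphism $G\to H$ carries a frame, its transversal and a choice of the $g_i$ to corresponding data for $H$ with the same table $T$. So isomorphic groups produce the same set of values $\operatorname{Can}(T)$, and hence the same output.

By Lemma 3, each frame costs polynomial time. Only the state of the enumeration and the least table so far need to be stored. Lemma 4 and $s=O(\log n/\log\log n)$ now give Theorem 2. ∎
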